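\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\paragraph[1]{\medskip\noindent\emph{#1.}~}
\newcommand\HS{\mathsf{HS}}
\newcommand\BE{\mathsf{BE}}
\newcommand\dia[1]{\langle #1\rangle}
\newcommand\Ab{\overline{A}}
\newcommand\Bb{\overline{B}}
\newcommand\Db{\overline{D}}
\newcommand\Eb{\overline{E}}
\newcommand\Lb{\overline{L}}
\newcommand\Ob{\overline{O}}
\newcommand\pspace{\textup{\textsc{PSpace}}}
\newcommand\expspace{\textup{\textsc{ExpSpace}}}
\newcommand\tower{\textup{\textsc{Tower}}}
\newcommand\aexp{\textup{\textsc{AExp}}\ensuremath{_{\mathrm{pol}}}}
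\newcommand\cK{\mathcal{K}}
\newcommand\cF{\mathcal{F}}
\newcommand\type{\mathrm{type}}
\newcommand\fst{\mathsf{fst}}
\newcommand\lst{\mathsf{lst}}
\newcommand\has{\mathsf{has}}
\newcommand\at{\mathsf{at}}
\newcommand\only{\mathsf{only}}
\newcommand\once{\mathsf{once}}
\newcommand\Sub{\mathsf{Sub}}
\newcommand\Ext{\mathsf{Ext}}
\newcommand\Sel{\mathsf{Sel}}
\newcommand\Num{\mathsf{Num}}
\newcommand\Tail{\mathsf{Tail}}
\newcommand\lft{\mathsf{left}}
\newcommand\rgt{\mathsf{right}}
\newcommand\step{\mathrm{step}}
\newcommand\new{\mathrm{new}}
\newcommand\init{\mathrm{init}}
\newcommand\tr[1]{[\![#1]\!]}

\title{The Logic of All Allen Relations is Elementary under Homogeneity,\\
Unless Time Branches in Both Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We determine the complexity of Halpern and Shoham's interval temporal logic $\HS$, with all twelve modalities, under the homogeneity assumption. Della Monica, Montanari, Puppis, and Sala proved that finite satisfiability is \expspace-complete for the fragment $\BE$ of prefixes and suffixes. For the full logic, only non-elementary procedures were known. We show that satisfiability of full $\HS$ is \expspace-complete over finite orders, $\mathbb N$, $\mathbb Q$, $\mathbb R$, the ordinals, and the class of all linear orders. So is model checking under the trace-based and the computation-tree-based semantics. Under the state-based semantics, where the past branches as well as the future, model checking is instead \tower-complete. More precisely, a fragment is \tower-complete if its modalities can move each endpoint of an interval both inward and outward, and it is in \expspace{} otherwise. We also give the exact complexity of the four maximal elementary fragments.
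\end{abstract}

\section{Introduction}\label{sec:intro}

We study satisfiability and model checking for the interval temporal logic $\HS$ \cite{HS91} under the homogeneity assumption. Formulas of $\HS$ are evaluated at intervals, and there is a modality for each of the twelve Allen relations other than equality \cite{All83}. Four modalities suffice to define the rest \cite{Ven90}: $\dia B$ and $\dia E$ pass to a prefix and to a suffix of the current interval, and their inverses $\dia\Bb$ and $\dia\Eb$ extend it to the right and to the left. When intervals can be labelled freely, satisfiability is undecidable \cite{HS91}. Homogeneity, which makes a letter true at an interval exactly when it is true at each of its points, restores decidability.

Homogeneity also allows one to treat the finite paths of a Kripke structure as intervals. Three semantics have been considered \cite{MMMPP16,BMMPS19a}, and they differ in how an interval may be extended. In the \emph{trace-based} semantics time is a fixed infinite path. In the \emph{computation-tree-based} semantics the future branches and the past is linear. In the \emph{state-based} semantics, which is the one most often adopted, both the future and the past branch.

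Molinari et al.\ \cite{MMMPP16} gave a non-elementary model-checking procedure for full $\HS$, and Bozzelli et al.\ \cite{BMMPS19b} proved \expspace-hardness already for the fragment $\BE$. Closing this gap has been posed as an open problem several times \cite{BMMP17,BMP21,BMMPS22}. The abstractions of paths used by the known procedure must have non-elementary size \cite{BMP21}, but this gives no lower bound for the problem itself.

More is known about fragments. The logic of sub-intervals is \pspace-complete \cite{BMMPS22}, and its extension with prefixes and the relation \emph{meets} has an \expspace-complete satisfiability problem \cite{BMPS22}. State-based model checking for $\mathsf{A\Ab B\Bb\,\Eb}$ and $\mathsf{A\Ab E\Bb\,\Eb}$ lies between \pspace{} and \aexp, that is, alternating exponential time with polynomially many alternations. The upper bound was shown to be tight when intervals are labelled by regular expressions, and the homogeneous case was left open \cite{BMMP17}. The work closest to ours is that of Della Monica, Montanari, Puppis, and Sala \cite{DMPS23}. They proved that finite satisfiability of $\BE$ is \expspace-complete, and asked about extensions with other Allen relations. To our knowledge, no elementary bound was known for $\BE$ extended with $\dia\Bb$ or $\dia\Eb$, and no lower bound above \expspace{} was known for $\HS$.

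We settle the complexity of the full logic in all these settings. Satisfiability is \expspace-complete, over finite orders as well as over the usual infinite time domains (Theorem~\ref{thm:sat}). Model checking is \expspace-complete under the two semantics with linear past (Theorem~\ref{thm:linear-past}), and \tower-complete under the state-based one. In the last case we classify each of the $2^{12}$ fragments as either \tower-complete or in \expspace{} (Theorem~\ref{thm:state}). There are four maximal elementary fragments. Two are \expspace-complete and two are \aexp-complete, which also answers the question left open in \cite{BMMP17}.

The upper bounds rest on one observation. Among the intervals that contain a given point, the left endpoint influences the truth of a formula only through its type in the \emph{two-variable} logic of a suitably coloured order. A counting argument of Etessami, Vardi, and Wilke \cite{EVW02} shows that only exponentially many such types occur. This replaces the analysis of chains and anti-chains of minimal intervals in \cite{DMPS23}, from which we retain the idea of naming the relevant intervals by fresh letters. The \tower{} lower bound uses nested counters in the style of Stockmeyer \cite{Sto74}. Its main new ingredient is a way of reading a bit of a counter by comparing two extensions of the same path.

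Section~\ref{sec:prelims} fixes the definitions. Section~\ref{sec:translation} translates $\HS$ into point-based temporal logic, and Section~\ref{sec:sat} derives the complexity of satisfiability. Sections~\ref{sec:linear-past} and~\ref{sec:state} deal with model checking, with linear and with branching past respectively.

\section{Preliminaries}\label{sec:prelims}

A \emph{structure} is a non-empty linear order whose points are labelled by sets of propositional letters. An \emph{expansion} of it adds labels from new letters. Intervals are written $[x,y]$, with $x\le y$. For a property $q$ of points, $q[x,y]$ means that $q$ holds at every point of $[x,y]$. Formulas of $\HS$ are built from letters with Boolean connectives and four modalities, interpreted as follows:
\begin{itemize}
\item $[x,y]\models p$ if $p[x,y]$ (this is the \emph{homogeneity assumption});
\item $[x,y]\models\dia B\alpha$ (resp., $\dia\Bb\alpha$) if $[x,z]\models\alpha$ for some $x\le z<y$ (resp., $z>y$);
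\item $[x,y]\models\dia E\alpha$ (resp., $\dia\Eb\alpha$) if $[z,y]\models\alpha$ for some $x<z\le y$ (resp., $z<x$).
\end{itemize}
A formula is \emph{satisfiable} over a class of orders if it holds at some interval of some structure based on an order of the class.

The formula $\pi=\neg\dia B\top$, which is equivalent to $\neg\dia E\top$, defines the singletons. The formulas $\fst(\alpha)=(\pi\wedge\alpha)\vee\dia B(\pi\wedge\alpha)$ and $\lst(\alpha)=(\pi\wedge\alpha)\vee\dia E(\pi\wedge\alpha)$ evaluate $\alpha$ at the endpoints. The other eight modalities are defined by
\begin{align*}
\dia A\alpha&=\lst(\alpha\vee\dia\Bb\alpha), & \dia\Ab\alpha&=\fst(\alpha\vee\dia\Eb\alpha),\\
\dia L\alpha&=\dia A(\neg\pi\wedge\dia A\alpha), & \dia\Lb\alpha&=\dia\Ab(\neg\pi\wedge\dia\Ab\alpha),\\
\dia D\alpha&=\dia B\dia E\alpha, & \dia\Db\alpha&=\dia\Bb\dia\Eb\alpha,\\
\dia O\alpha&=\dia E(\neg\pi\wedge\dia\Bb\alpha), & \dia\Ob\alpha&=\dia B(\neg\pi\wedge\dia\Eb\alpha).
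\end{align*}
A \emph{fragment} is given by a subset of the twelve modalities. Reversing time turns each formula into its \emph{mirror image}, in which $B,\Bb,A,L,O$ are exchanged with $E,\Eb,\Ab,\Lb,\Ob$.

In the upper bounds, $\varphi$ is the input formula, written with the four basic modalities, and $n$ is the number of its distinct subformulas. Note that $n$ is linear in the length of the input, even if all twelve modalities are used there. The \emph{depth} of a subformula is the nesting depth of its modalities. We put
\[
 W=2^{n(n+3)}.
\]

\paragraph{Model checking}
A \emph{Kripke structure} $\cK$ is a finite directed graph with an initial state and a set of letters at each state. A \emph{trace} is a non-empty finite path, and it is \emph{initial} if it starts at the initial state. We consider the three semantics of \cite{BMMPS19a}.
\begin{itemize}
\item \emph{Trace-based.} Each infinite path from the initial state is a structure over $\mathbb N$. The question is whether $\varphi$ holds at all intervals $[0,y]$ of all these structures.
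\item \emph{Computation-tree-based.} The initial traces form a tree under the prefix order, where each node is labelled like its last state. The rules above apply verbatim to pairs of nodes $x\le y$. The question is whether $\varphi$ holds at all intervals that start at the root.
\item \emph{State-based.} Formulas are evaluated at traces. A letter holds if it labels every state of the trace. The modalities $\dia B$ and $\dia E$ range over proper non-empty prefixes and suffixes, while $\dia\Bb$ and $\dia\Eb$ range over all traces that properly extend the current one to the right and to the left. The question is whether $\varphi$ holds at all initial traces.
\end{itemize}

Let $N_0=1$ and $N_{k+1}=2^{N_k}$. The class \tower{} consists of the problems decidable in time $N_{p(\ell)}$ on inputs of length $\ell$, for some elementary function $p$. Hardness for \tower{} refers to elementary reductions \cite{Sch16}.

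\section{A translation of \texorpdfstring{$\HS$}{HS} into point-based temporal logic}\label{sec:translation}

A \emph{point modality} is a first-order formula $M(x)$ over $<$ and some unary predicates. A finite set of point modalities generates a temporal logic, whose formulas are evaluated at points. They are built from letters by Boolean connectives and by substituting formulas for the predicates of a modality. Until and Since are the usual examples.

\begin{theorem}\label{thm:translation}
There is a fixed finite set of point modalities with the following property. Given $\varphi$, one can compute in time $2^{O(n^3)}$ a temporal formula $\varphi^\star$, with modalities nested at most three deep, such that $\varphi$ holds at some interval of a structure if and only if $\varphi^\star$ holds at some point of some expansion of that structure.
\end{theorem}

The proof occupies the rest of the section. Its starting point is that, for a fixed left endpoint, the truth value of $\dia B\alpha$ or $\dia\Bb\alpha$ changes at most once as the right endpoint advances. We will record the place of this change with fresh letters.

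\begin{example}
The formula $\psi=\dia B\dia E(\pi\wedge p)$ says that $p$ occurs strictly inside the interval. Cut a finite structure into stretches at the occurrences of $p$, so that consecutive stretches share an endpoint. Label the stretches cyclically with fresh letters $Q_0,Q_1,Q_2$, and label $x$ with $P_i$ if the last stretch containing $x$ has label $Q_i$. Then $\psi$ fails at $[x,y]$ exactly when $P_i(x)\wedge Q_i[x,y]$ holds for some $i$. Three letters suffice because few stretches pass through any one point.
\end{example}

\subsection{Intervals through a point}\label{subsec:cut}

\begin{definition}
In a coloured linear order, let $\type_0(x)$ be the colour of $x$, and let
\[
 \type_{h+1}(x)=\big(\type_h(x),\ \{\type_h(z):z<x\},\ \{\type_h(z):z>x\}\big).
\]
\end{definition}

The next lemma is essentially the counting argument of \cite{EVW02}. We include the proof, since we need it for arbitrary orders.

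\begin{lemma}\label{lem:types}
If there are at most $\gamma$ colours, then $\type_h$ takes at most $\gamma(2\gamma+1)^h$ values. In particular, it takes at most $W$ values when $\gamma=2^n$ and $h\le n$.
\end{lemma}

\begin{proof}
We show by induction that the order can be partitioned into at most $(2\gamma+1)^h$ convex pieces, so that $\type_h(x)$ is determined by the colour and the piece of $x$. This is clear for $h=0$. If $m$ pieces suffice for $h$, then $\type_h$ takes at most $m\gamma$ values. The set $\{\type_h(z):z<x\}$ grows with $x$, so it changes at most $m\gamma$ times. Likewise $\{\type_h(z):z>x\}$ changes at most $m\gamma$ times. Cutting at these changes gives at most $m+2m\gamma$ pieces, which suffice for $h+1$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $c$ be a point of a structure and $\psi$ a subformula of $\varphi$. As $x$ ranges over the points $x\le c$, the set $\{y\ge c:[x,y]\models\psi\}$ takes at most $W$ values.
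\end{lemma}

\begin{proof}
Colour each $x\le c$ with the set of subformulas that hold at $[x,c]$, and consider types in the order $\{x:x\le c\}$. By Lemma~\ref{lem:types}, it suffices to prove that if $\psi$ has depth at most $h$ and $y\ge c$, then the truth of $\psi$ at $[x,y]$ depends on $x$ only through $\type_h(x)$. We use induction on $\psi$, the Boolean cases being immediate.
\begin{itemize}
\item By homogeneity, a letter holds at $[x,y]$ iff it holds at $[x,c]$ and at $[c,y]$. The first condition is recorded in the colour of $x$.
\item $\dia B\alpha$ holds at $[x,y]$ iff it holds at $[x,c]$, or $[x,z]\models\alpha$ for some $c\le z<y$. The first condition is recorded in the colour, and the inductive hypothesis applies to the second.
\item $\dia\Bb\alpha$ holds at $[x,y]$ iff $[x,z]\models\alpha$ for some $z>y$, and the inductive hypothesis applies again.
\item $\dia E\alpha$ holds at $[x,y]$ iff it holds at $[c,y]$, or $[z,y]\models\alpha$ for some $x<z\le c$. By induction, the latter condition depends only on $\{\type_{h-1}(z):x<z\le c\}$.
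\item The truth of $\dia\Eb\alpha$ at $[x,y]$ depends only on $\{\type_{h-1}(z):z<x\}$, for the same reason.\qedhere
\end{itemize}
\end{proof}

\subsection{Encoding of thresholds}\label{subsec:encoding}

In a finite order one can keep consecutive stretches apart by alternating letters. The following folklore fact serves the same purpose in general.

\begin{lemma}\label{lem:three}
Every linear order can be split into three parts so that between any two elements of one part there is an element of another part.
\end{lemma}

\begin{proof}
Consider pairs $(Y_1,Y_2)$ of disjoint subsets such that between any two elements of either set there is an element of the other. By Zorn's lemma there is a maximal pair. It suffices to show that every interval $[x,y]$ with $x<y$ meets $Y=Y_1\cup Y_2$, for then the complement of $Y$ can be the third part.

Suppose that $[x,y]$ does not meet $Y$. Add $x$ to one of the two sets and $y$ to the other. Do so in such a way that $x$ is not in the same set as the greatest element of $Y$ below it, and $y$ is not in the same set as the least element of $Y$ above it, whenever these elements exist. The two requirements are compatible, since if both elements exist they are consecutive in $Y$ and thus belong to different sets. If $Y$ has elements below $x$ but no greatest one, then both $Y_1$ and $Y_2$ are cofinal among them, and similarly above $y$. So the new pair is again of the required kind, against maximality.
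\end{proof}

\begin{lemma}\label{lem:encoding}
For each point $x$, let $H(x)$ be a possibly empty initial segment of $\{y:y\ge x\}$. Suppose that, for every $c$, the sets $\{y\in H(x):y\ge c\}$ with $x\le c$ take at most $W$ values. Then there are a partition $P_0,\dots,P_{3W}$ of the points and sets of points $Q_0,\dots,Q_{3W}$ such that, for all $x\in P_i$ and $y\ge x$,
\[
 y\in H(x)\quad\text{iff}\quad Q_i[x,y].
\]
\end{lemma}

\begin{proof}
Let $P_0=\{x:H(x)=\emptyset\}$ and $Q_0=\emptyset$. Call two other points $x,x'$ equivalent if $H(x)$ and $H(x')$ have the same downward closure. For an equivalence class $X$, let $J_X=\bigcup_{x\in X}H(x)$. This set is convex, and $H(x)=\{y\in J_X:y\ge x\}$ for all $x\in X$.

A point $c$ belongs to at most $W$ sets $J_X$. Indeed, for each such $X$ we can choose $x\in X$ with $c\in H(x)$, and the resulting sets $\{y\in H(x):y\ge c\}$ have distinct downward closures.

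It follows that the sets $J_X$ can be divided into $W$ families of pairwise disjoint sets. By compactness, it is enough to see this for finitely many sets. List them by decreasing upward closure and assign them to families greedily. The earlier sets that meet a given set $J$ each contain a non-empty initial part of $J$. Hence they have a point in common with $J$, and there are fewer than $W$ of them.

Each family is linearly ordered. Split it into three parts by Lemma~\ref{lem:three}, and number all the parts from $1$ to $3W$. Let $Q_i$ be the union of the sets $J_X$ in part $i$, and let $P_i$ be the union of the corresponding classes $X$. Consider $x\in X\subseteq P_i$ and $y\ge x$. If $y\in H(x)$, then $[x,y]\subseteq J_X\subseteq Q_i$. Otherwise, either $y\notin Q_i$, or $y$ lies in another set of part $i$. In the latter case, $[x,y]$ contains a set from another part of the same family, and that set is disjoint from $Q_i$.
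\end{proof}

\subsection{Translation procedure}\label{subsec:procedure}

We now prove Theorem~\ref{thm:translation}. For each subformula $\psi$ that begins with a modality, take fresh letters $P_i^\psi,Q_i^\psi$, with $0\le i\le 3W$. We only consider expansions in which, for each such $\psi$, every point carries exactly one of the letters $P_i^\psi$. Associate with each subformula $\psi$ a condition $\psi^\flat(x,y)$, by letting $p^\flat=p[x,y]$, by commuting with Boolean connectives, and by letting
\[
 \psi^\flat=\bigvee\nolimits_i\big(P_i^\psi(x)\wedge Q_i^\psi[x,y]\big)\ \text{ if }\psi=\dia\Bb\alpha,
 \qquad
 \psi^\flat=\bigvee\nolimits_i\big(P_i^\psi(x)\wedge\neg Q_i^\psi[x,y]\big)\ \text{ if }\psi=\dia B\alpha.
\]
For $\dia\Eb\alpha$ and $\dia E\alpha$ we use the same definitions with $P_i^\psi(y)$ in place of $P_i^\psi(x)$. Call an expansion \emph{correct} if these conditions obey the semantic rules of the modalities. For $\psi=\dia B\alpha$, for instance, we require that for all $x\le y$
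\begin{equation}\label{eq:correct}
 \psi^\flat(x,y)\ \leftrightarrow\ \exists z\,\big(x\le z<y\wedge\alpha^\flat(x,z)\big).
\end{equation}
In a correct expansion, $\psi^\flat(x,y)$ is equivalent to $[x,y]\models\psi$, by induction on $\psi$. Moreover, every structure has a correct expansion. Indeed, by Lemma~\ref{lem:cut} we can apply Lemma~\ref{lem:encoding} to $H(x)=\{y\ge x:[x,y]\models\psi\}$ when $\psi=\dia\Bb\alpha$, and to $H(x)=\{y\ge x:[x,y]\not\models\psi\}$ when $\psi=\dia B\alpha$. The other two modalities are mirror images. This makes every $\psi^\flat$ equivalent to $\psi$, so the semantic rules hold.

It remains to express correctness and $\exists x\le y\ \varphi^\flat(x,y)$ with fixed point modalities. Call a condition \emph{basic} if it has the form
\[
 a(x)\wedge b(y)\wedge q[x,y]\wedge\neg r[x,y],
\]
where $a,b,q,r$ are temporal formulas.

\begin{claim}
Each $\alpha^\flat$ is equivalent to a non-empty disjunction of $2^{O(n^3)}$ basic conditions of polynomial length.
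\end{claim}

\begin{proof}
The formula $\alpha$ is a Boolean combination of at most $n$ letters and modal subformulas. Distinguish cases according to their truth values and, for each modal subformula $\psi$, according to the letter $P_i^\psi$ carried by the relevant endpoint. This gives at most $(6W+2)^n$ disjuncts of the form
\[
 a(x)\wedge b(y)\wedge q[x,y]\wedge\bigwedge\nolimits_{j=0}^{m}\neg r_j[x,y],
\]
where $m\le n$, and $r_0=\bot$ is added to make the last conjunction non-empty. For fixed $x$, the sets $\{y\ge x:r_j[x,y]\}$ are initial segments, so one of them contains all the others. That the $j$-th one does is expressed by
\[
 a_j(x)=\bigwedge\nolimits_{l}\ \forall y\ge x\,\big(r_l[x,y]\to r_j[x,y]\big),
\]
which is a conjunction of instances of a single point modality. We can thus replace $\bigwedge_j\neg r_j[x,y]$ by $\bigvee_j(a_j(x)\wedge\neg r_j[x,y])$ and distribute. If there are no disjuncts, we add a false one.
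\end{proof}

Let $\psi=\dia B\alpha$, and write $\alpha^\flat=\bigvee_j\beta_j$ as in the claim. At a point $x$ that carries $P_i^\psi$, condition \eqref{eq:correct} says that $U=\bigcup_jU_j$, where
\[
 U=\{y\ge x:\neg Q_i^\psi[x,y]\},\qquad U_j=\{y\ge x:\exists z\,(x\le z<y\wedge\beta_j(x,z))\}.
\]
The sets $U_j$ are final segments, so their union is one of them. The equality is therefore equivalent to $\bigwedge_j(U_j\subseteq U)\wedge\bigvee_j(U\subseteq U_j)$. Each inclusion is a fixed point modality, evaluated at $x$ and applied to $Q_i^\psi$ and to the four formulas of $\beta_j$. For $\dia\Bb\alpha$ the same argument works with initial segments. For $\dia E\alpha$ and $\dia\Eb\alpha$ we fix $y$ instead of $x$.

Finally, $\exists x\le y\ \varphi^\flat(x,y)$ is a disjunction of instances of one more modality, by the claim. We let $\varphi^\star$ be its conjunction with the statement that the requirement on the letters $P_i^\psi$ and the correctness conditions hold at all points. This formula has length $2^{O(n^3)}$ and nesting depth at most three. \qed

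\section{Complexity of the satisfiability problem}\label{sec:sat}

\begin{theorem}\label{thm:sat}
Under homogeneity, satisfiability of full $\HS$ is \expspace-complete over each of the following: the finite linear orders, $\mathbb N$, $\mathbb Q$, $\mathbb R$, the ordinals, and all linear orders.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:translation}, the upper bound follows if the temporal logic of $\varphi^\star$ has a \pspace{} satisfiability problem over the class in question. We use the following results.
\begin{itemize}
\item For every fixed finite set of point modalities, satisfiability over all linear orders is in \pspace{} \cite{Rab12}.
\item For the logic with strict Until and Since, satisfiability is in \pspace{} over $\mathbb R$ \cite{Rey10} and over the ordinals \cite{DR10}.
\item Over Dedekind-complete orders, every point modality is equivalent to a formula with strict Until and Since \cite{Kam68}.
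\end{itemize}
The first result covers all linear orders. It also covers $\mathbb Q$: we add the axiom of dense orders without endpoints as one more modality, and use the L\"owenheim--Skolem theorem. The other two results cover $\mathbb R$ and the ordinals, since eliminating the modalities of $\varphi^\star$, which have bounded nesting, increases its length by a constant factor. The finite orders and $\mathbb N$ are each defined among the ordinals by a fixed first-order sentence.

Over finite orders, hardness is known for $\BE$ \cite{BMMPS19b,DMPS23}. Each of the other classes contains an order with an infinite increasing sequence. For these we reduce from a standard \expspace-complete problem: given tiles with horizontal and vertical constraints, a corner tile, and $m$ in unary, decide whether $\{0,\dots,2^m-1\}\times\mathbb N$ can be tiled. A letter marks some points as cells, and each cell carries one tile and an $m$-bit column number. We require that:
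\begin{enumerate}
\item some cell has column $0$ and carries the corner tile;
\item every cell has a next cell, whose column is one higher modulo $2^m$, and whose tile matches horizontally unless that column is $0$;
\item if $x<y$ are cells with equal columns, and $(x,y]$ contains at most one cell of column $0$, then their tiles match vertically.
\end{enumerate}
All this is expressible in polynomial length. Indeed, $\fst$ and $\lst$ read the endpoints, $\dia D(\pi\wedge\chi)$ finds an inner point satisfying $\chi$, and $\dia E(\fst(\chi)\wedge\dia E\fst(\chi))$ finds two such points in $(x,y]$. Every interval can be reached from any other in at most four steps, so we can also quantify over all intervals. A tiling, written row by row along an increasing sequence, gives a model. Conversely, in any model, the chain of next cells from the cell in item~1 spells out a tiling.
\end{proof}

\section{Model checking with linear past}\label{sec:linear-past}

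\begin{theorem}\label{thm:linear-past}
Model checking for full $\HS$ is \expspace-complete under both the trace-based and the computation-tree-based semantics.
\end{theorem}

The three semantics agree on $\BE$ formulas when every state has a successor, so the lower bound is that of \cite[Theorem~3.1]{BMMPS19b}. For the trace-based upper bound, introduce a letter for each state of $\cK$. A formula of polynomial length says that a structure over $\mathbb N$ is a path of $\cK$ from the initial state. Its conjunction with $\neg\varphi\wedge\neg\dia\Eb\top$ is satisfiable iff there is a counterexample, and Theorem~\ref{thm:sat} applies.

For computation trees we prove a slightly more general statement, applied here to the negation of the input formula. It will be used again in the next section.

\begin{proposition}\label{prop:tree}
Given $\cK$, $\varphi$, and a state $s'$, one can decide in space $2^{O(n^3)}\cdot|\cK|^{O(1)}$ whether $\varphi$ holds at some interval of the computation tree that starts at the root and ends at a node with last state $s'$.
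\end{proposition}

\begin{proof}
Let $C_h(x,y)$ be the set of subformulas of depth at most $h$ that hold at $[x,y]$. Define the \emph{summaries} of an interval by letting $\sigma_0(x,y)$ consist of the last state of $y$ and the set $C_0(x,y)$, and
\[
 \sigma_{h+1}(x,y)=\big(\sigma_h(x,y),\ C_{h+1}(x,y),\ \{\sigma_h(z,y):z<x\},\ \{\sigma_h(z,y):x<z\le y\}\big).
\]
We say that $\sigma_h(x,y)$ \emph{contains} the formulas of $C_h(x,y)$.

Fix $y$. The nodes $x\le y$ are linearly ordered, and we colour them with $C_n(x,y)$. By induction on $h$, the summary $\sigma_h(x,y)$ is a function of $\type_h(x)$. By Lemma~\ref{lem:types}, each set of summaries in the definition above thus has at most $W$ elements. So all summaries with $h\le n$ can be written with $\ell$ bits, where $\ell=(2W+2)^n\cdot O(n+\log|\cK|)$.

We define three procedures by induction on $h$. The procedure $\init_h$ returns the summary of the root, seen as a singleton interval. Given $\sigma_h(x,y)$ and a state $s$ such that $ys$ is a child of $y$, the procedure $\step_h$ returns $\sigma_h(x,ys)$, and $\new_h$ returns $\sigma_h(ys,ys)$. For $h=0$ these are computed directly, by homogeneity. For the inductive step, let the input be $(\sigma,C,\Lambda,\Lambda')$, and apply $\step_h$ to sets elementwise. Then
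\begin{align*}
 \init_{h+1}&=\big(\init_h,\ \ast,\ \emptyset,\ \emptyset\big),\\
 \step_{h+1}&=\big(\step_h(\sigma,s),\ \ast,\ \step_h(\Lambda,s),\ \step_h(\Lambda',s)\cup\{\new_h(\sigma,s)\}\big),\\
 \new_{h+1}&=\big(\new_h(\sigma,s),\ \ast,\ \step_h(\Lambda\cup\{\sigma\}\cup\Lambda',s),\ \emptyset\big).
\end{align*}
The missing component $\ast$ is computed as follows. Letters are read from the first component, and Boolean connectives are evaluated as usual. A formula $\dia\Eb\alpha$ (resp., $\dia E\alpha$) holds iff some member of the third (resp., fourth) component contains $\alpha$. A formula $\dia B\alpha$ fails at singletons, and it holds at $[x,ys]$ iff $\alpha\in C$ or $\dia B\alpha\in C$. A formula $\dia\Bb\alpha$ holds iff a summary containing $\alpha$ can be reached from the first component by one or more applications of $\step_h$.

The last test is a reachability question in a graph whose vertices are the strings of length at most $\ell$. Its edges are given by $\step_h$, which we abort on ill-formed inputs and on overlong outputs. Only actual summaries are reachable from an actual summary. Savitch's algorithm answers the question using $O(\ell^2)$ space in addition to the space for $\step_h$. So each level adds $O(\ell^2)+|\cK|^{O(1)}$ to the space used. To conclude, we test in the same way whether a summary that contains $\varphi$ and has last state $s'$ is reachable from $\init_n$.
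\end{proof}

\section{Model checking with branching past}\label{sec:state}

This section is about the state-based semantics. The modalities $A,\Ab,L,\Lb$ only depend on one end state of the current trace. We group the other eight by how they move the endpoints:
\[
\begin{array}{l|cc}
 & \text{inward} & \text{outward}\\ \hline
 \text{left endpoint} & \mathrm{LI}=\{E,D,O\} & \mathrm{LO}=\{\Eb,\Db,\Ob\}\\
 \text{right endpoint} & \mathrm{RI}=\{B,D,\Ob\} & \mathrm{RO}=\{\Bb,\Db,O\}
\end{array}
\]

\begin{theorem}\label{thm:state}
Consider state-based model checking for the fragment given by a set $\cF$ of modalities.
\begin{enumerate}
\item If $\cF$ meets each of $\mathrm{LI},\mathrm{LO},\mathrm{RI},\mathrm{RO}$, the problem is \tower-complete.
\item If $\cF$ misses $\mathrm{LO}$ or $\mathrm{RO}$, the problem is in \expspace. It is \expspace-complete if moreover $\cF$ contains $B$ and $E$.
\item If $\cF$ misses $\mathrm{LI}$ or $\mathrm{RI}$, the problem is in $\aexp\subseteq\expspace$. It is \aexp-complete if moreover $\cF$ contains $A,B,\Eb$ or $\Ab,E,\Bb$.
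\end{enumerate}
\end{theorem}

In particular, full $\HS$ is \tower-complete, and so are already the fragments $\mathsf{D\Db}$ and $\mathsf{O\Ob}$. The lower bound in item~2 is again that of \cite{BMMPS19b}. We first give the upper bounds, and then the two new lower bounds. In the latter, the Kripke structures have a letter $p_s$ for each state $s$, which labels all states except $s$. Thus $\has(s)=\neg p_s$ says that $s$ occurs in the current trace.

\subsection{Upper bounds}

The traces that satisfy a formula form a regular language, and each connective or modality increases the size of a deterministic automaton by at most one exponential. So the problem is always in \tower, as already follows from \cite{MMMPP16}.

If $\cF$ misses $\mathrm{LI}$ or $\mathrm{RI}$, the definitions in Section~\ref{sec:prelims} translate its formulas, with linear growth, into $\mathsf{A\Ab B\Bb\,\Eb}$ or $\mathsf{A\Ab E\Bb\,\Eb}$. Model checking for these two fragments is in \aexp{} \cite{BMMP17}.

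If $\cF$ misses $\mathrm{LO}$, its formulas can be written with $B,E,\Bb$, and $\Ab$. We show how to decide in exponential space whether such a formula holds at some trace from a state $s$ to a state $s'$. Suppose first that $\Ab$ does not occur. Then the formula has the same truth value at a trace from $s$ as at the corresponding interval of the computation tree rooted at $s$, and Proposition~\ref{prop:tree} applies. In general, take an innermost subformula $\dia\Ab\alpha$. By the previous case, we can compute the states at which some trace satisfying $\alpha$ ends. Label these states with a fresh letter $q$, replace $\dia\Ab\alpha$ by $\fst(q)$, and repeat. If $\cF$ misses $\mathrm{RO}$, we reverse all edges, exchange $s$ and $s'$, and take the mirror image of the formula.

\subsection{Anchored words}\label{subsec:anchored}

To treat all the fragments of item~1 at once, we introduce an auxiliary logic that each of them can simulate. Let $\Gamma$ be a finite alphabet. An \emph{$(a,b)$-word} is a word $aub$ over $\Gamma$ such that neither $a$ nor $b$ occurs in the \emph{interior} $u$. We allow $a=b$.

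\begin{definition}
An \emph{anchored formula} of sort $(a,b)$ is evaluated at $(a,b)$-words $w$. It is a Boolean combination of formulas of the following kinds.
\begin{itemize}
\item $\only(\Delta)$, for $\Delta\subseteq\Gamma$: the interior of $w$ belongs to $\Delta^*$.
\item $\Sub_{c,e}\,\chi$, for $\chi$ of sort $(c,e)$: some factor of $w$, possibly $w$ itself, is a $(c,e)$-word satisfying $\chi$.
\item $\Ext_c\,\chi$, for $c\ne b$ and $\chi$ of sort $(a,c)$: some $(a,c)$-word with prefix $w$ satisfies $\chi$.
\item $\Sel_c(\chi_1,\chi_0)$, for $c\notin\{a,b\}$ and $\chi_1,\chi_0$ of sort $(c,b)$: the letter $c$ does not occur in $w$, and $w$ has a non-empty suffix $v$ such that, among the $(c,b)$-words with suffix $v$, some satisfies $\chi_1$ and none satisfies $\chi_0$.
\end{itemize}
\end{definition}

For example, $\once(c)=\neg\Sub_{c,c}\top$ says that $c$ occurs at most once.

\begin{lemma}\label{lem:simulation}
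Let $\cF$ meet each of $\mathrm{LI},\mathrm{LO},\mathrm{RI},\mathrm{RO}$. Given $\Gamma$ and an anchored formula $\chi$ of sort $(a,b)$, one can compute in polynomial time a model-checking instance for $\cF$ that is positive iff the two-letter word $ab$ satisfies $\chi$.
\end{lemma}

\begin{proof}
Choose modalities $X_{\mathrm{LI}},X_{\mathrm{LO}},X_{\mathrm{RI}},X_{\mathrm{RO}}$ of $\cF$ from the four sets. Each moves one endpoint in the intended direction, but may be forced to move the other endpoint too. We absorb the unwanted moves by stretching each letter into a long path.

Let $m=2h+3$, where $h$ is the nesting depth of $\chi$. The Kripke structure has a path $(c,-2m)\to\dots\to(c,2m)$ for each $c\in\Gamma$, and an edge $(c,2m)\to(c',-2m)$ for all $c,c'\in\Gamma$. A trace is a sequence of visits to these paths, all complete except possibly the first and the last. It \emph{spells} the corresponding word over $\Gamma$. For $0\le d\le 2h$, let
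\begin{align*}
 \lft^d_a&=\has(a,2m)\wedge\has(a,m+d)\wedge\neg\has(a,m-d-1),\\
 \rgt^d_b&=\has(b,-2m)\wedge\has(b,-m-d)\wedge\neg\has(b,-m+d+1).
\end{align*}
The first formula says that the trace starts at some $(a,i)$ with $|i-m|\le d$, follows this path to its end, and never meets $(a,m-d-1)$. The second is symmetric. So their conjunction holds iff the trace spells an $(a,b)$-word, starts at $(a,i)$ with $|i-m|\le d$, and ends at $(b,j)$ with $|j+m|\le d$. We then say that the trace \emph{$d$-represents} that word.

\begin{claim}
If one of the eight modalities leads from a trace $\rho\models\rgt^d_b$ to a trace $\rho'\models\rgt^{d+1}_b$, then the right endpoint stays within the same visit. The same holds for $\lft$ and the left endpoint.
\end{claim}

Indeed, if the endpoint moves outward, then $\rho'$ contains the old endpoint, and it cannot leave the path without meeting $(b,-m+d+2)$. If it moves inward, then the new endpoint is an occurrence in $\rho$ of some $(b,j)$ with $j\le-m+d+1$. As $\rho$ avoids $(b,-m+d+1)$, this occurrence belongs to its last visit.

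Conversely, an endpoint that we wish to \emph{keep} can be left in place or shifted by a single state, as the modality requires. This costs one unit of $d$. By the choice of $m$, there is always room for such a shift, and for the overlap of two states required by $O$ and $\Ob$.

We now translate each anchored formula $\xi$ of sort $(a,b)$ into a formula $\xi^d$ that holds at a $d$-representation $\rho$ of a word $w$ iff $w$ satisfies $\xi$. The translation commutes with Boolean connectives, and $\only(\Delta)^d=\bigwedge_{c\notin\Delta}\neg\has(c,0)$.

\paragraph{Extension}
We let $(\Ext_c\,\xi)^d=\dia{X_{\mathrm{RO}}}(\lft_a^{d+1}\wedge\rgt_c^{d+1}\wedge\xi^{d+1})$. By the claim, a witness represents an $(a,c)$-word with prefix $w$. Conversely, a representation of any such word is reached by keeping the left endpoint and extending the trace to the appropriate occurrence of $(c,-m)$.

\paragraph{Selection}
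We let
\begin{align*}
 \Sel_c(\xi_1,\xi_0)^d&=\neg\has(c,0)\wedge\dia{X_{\mathrm{LI}}}(\rgt_b^{d+1}\wedge\eta_1\wedge\neg\eta_0),\\
 \text{where}\quad\eta_\beta&=\dia{X_{\mathrm{LO}}}(\lft_c^{d+2}\wedge\rgt_b^{d+2}\wedge\xi_\beta^{d+2}).
\end{align*}
The first conjunct says that $c$ does not occur in $w$. By the claim, a trace $\rho'\models\rgt_b^{d+1}$ reached by $X_{\mathrm{LI}}$ spells a non-empty suffix $v$ of $w$. Every such suffix arises: keep the right endpoint, and start at the beginning of the appropriate visit, or at the second state of $\rho$ if $v=w$. By the claim again, a witness for $\eta_\beta$ at $\rho'$ represents a $(c,b)$-word with suffix $v$. Since $c$ does not occur in $v$, each such word properly extends $v$, and a representation of it is reached by keeping the right endpoint.

\paragraph{Factors}
We let
\[
 (\Sub_{c,e}\,\xi)^d=\dia{X_{\mathrm{LI}}}\big(\rgt_b^{d+1}\wedge\zeta\wedge\dia{X_{\mathrm{RI}}}(\lft_c^{d+2}\wedge\rgt_e^{d+2}\wedge\xi^{d+2})\big).
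\]
Here $\zeta=\top$ if $X_{\mathrm{RI}}$ is $B$ or $D$. If $X_{\mathrm{RI}}=\Ob$, we let $\zeta=\dia\Ob\bigwedge_s\neg\has(s)$, where $s$ ranges over all states other than the states $(c,i)$ with $i>0$.

Suppose that the formula holds, with witnesses $\rho'$ and $\rho''$ for the two moves. Then $\rho'$ spells a suffix of $w$, and $\rho''$ represents a $(c,e)$-word. If $X_{\mathrm{RI}}$ is $B$ or $D$, then $\rho''$ is a factor of $\rho'$. If it is $\Ob$, then $\zeta$ forces $\rho'$ to start at some $(c,i)$ with $i>0$. Such states occur only in the first visit of $\rho''$, so the left endpoint has stayed within one visit. In both cases $\rho''$ represents a factor of $w$.

Conversely, take a factor of $w$ that is a $(c,e)$-word. In the first move, keep the right endpoint and start at the appropriate occurrence of $(c,m)$, or at the second state of $\rho$ if the factor is a prefix of $w$. If the new trace starts at $(c,i)$ and $X_{\mathrm{RI}}=\Ob$, then $(c,i-1)(c,i)(c,i+1)$ witnesses $\zeta$. In the second move, keep the left endpoint and end at the appropriate occurrence of $(e,-m)$, or one state before the current end if the factor is a suffix of $w$. The result $(d+2)$-represents the factor.

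\medskip
Finally, take $(a,m)$ as the initial state and $(\lft_a^0\wedge\rgt_b^0\wedge\only(\emptyset)^0)\to\chi^0$ as the formula. Exactly one trace satisfies the premise. It is initial and it $0$-represents $ab$.
\end{proof}

\subsection{Nested counters}\label{subsec:counters}

Our source of hardness is a version of the type theory used by Statman \cite{Sta79}. A \emph{numerical formula} is a first-order formula in which each variable has a \emph{level} $k$ and ranges over $\{0,\dots,N_k-1\}$. The atoms are $y\in x$, where $x$ is one level above $y$, and they mean that bit $y$ of $x$ is $1$. Thus numbers of level $k+1$ are the sets of numbers of level $k$. The level of a formula is the largest level of its variables.

At level $0$, equality is $\top$ and order is $\bot$. At level $k+1$, we define $x=y$ by $\forall z\,(z\in x\leftrightarrow z\in y)$, and $x<y$ by
\[
 \exists z\,\big(z\in y\wedge z\notin x\wedge\forall z'\,(z<z'\to(z'\in x\leftrightarrow z'\in y))\big).
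\]
So equality, order, successor, zero, and the maximum at level $k$ have definitions of level $k$ and length $O(k+1)$.

Truth of numerical sentences is \tower-hard. Indeed, it is \tower-hard to decide, given a Turing machine and $k$ in unary, whether the machine accepts the empty input in fewer than $N_k$ steps. A pair of numbers $i,j$ of level $k$ is coded by $\{\{i\},\{i,j\}\}$, so a binary relation on them is a number of level $k+3$. A sentence can therefore assert the existence of an accepting $N_k\times N_k$ computation table, given by one relation for each symbol.

\paragraph{Numerals}
Let $Z_k=\{k\}\times\mathbb Z_3\times\{0,1\}$ be the set of \emph{$k$-separators}. The last two components of a separator are its \emph{residue} and its \emph{bit}. Put $\Delta_k=Z_0\cup\dots\cup Z_{k-1}$. The only \emph{$0$-numeral} is the empty word, and its value is $0$. For $i<N_k$, a \emph{$k$-tail from $i$} is a word
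\[
 s_i\,v_i\ s_{i+1}\,v_{i+1}\ \cdots\ s_{N_k-1}\,v_{N_k-1},
\]
where each $v_j$ is a $k$-numeral of value $j$, and the $s_j$ are $k$-separators whose residues increase by one modulo $3$. A \emph{$(k+1)$-numeral} is a $k$-tail from $0$, and its value is the number whose $j$-th bit is the bit of $s_j$. Every number below $N_k$ is the value of a $k$-numeral. All $k$-numerals are words over $\Delta_k$ of the same length, so the length of a $k$-tail from $i$ depends only on $k$ and $i$.

The alphabet $\Gamma$ will consist of the separators of the levels we need and a supply of further letters, called \emph{markers}. The formulas below are correct for any $\Gamma$ that contains the letters they mention.

\begin{definition}
A \emph{$k$-frame} for a set of variables of level at most $k$ consists of an alphabet $\Sigma$ with $\Delta_k\subseteq\Sigma\subseteq\Gamma$, two distinct \emph{anchors} $a,b\in\Sigma\setminus\Delta_k$, and two distinct \emph{delimiters} $l_x,r_x\in\Sigma\setminus\Delta_k$ for each variable $x$. Delimiters may be shared among variables and may be anchors. An $(a,b)$-word over $\Sigma$ \emph{stores} a valuation if, for each $x$, the letters $l_x,r_x$ occur exactly once, in this order, and enclose a numeral with the level and the value of $x$.
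\end{definition}

\begin{lemma}\label{lem:counters}
For every $k$, the following anchored formulas can be constructed.
\begin{enumerate}
\item[(a)] For distinct $c,e\notin\Delta_k$, a formula $\Num^k_{c,e}$ that holds at a $(c,e)$-word iff its interior is a $k$-numeral.
\item[(b)] For a numerical formula $\theta$ of level at most $k$ and a $k$-frame for its free variables, a formula $\tr\theta$ that holds at a word storing a valuation iff this valuation satisfies $\theta$.
\end{enumerate}
The construction takes time elementary in $k$ and in the sizes of $\theta$ and of the frame.
\end{lemma}

\begin{proof}
We use induction on $k$, starting from $\Num^0_{c,e}=\only(\emptyset)$.

\paragraph{Quantifiers}
Once (a) is known for all levels up to $k$, part (b) reduces to the case of atoms. Boolean connectives are translated as themselves. For a variable $x$ of level $j\le k$, choose a marker $r\notin\Sigma$ and let
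\[
 \tr{\exists x\,\theta}=\Ext_r\big(\once(b)\wedge\Sub_{b,r}\Num^j_{b,r}\wedge\tr\theta\big).
\]
Here $\theta$ is translated in the frame with alphabet $\Sigma\cup\{r\}$, anchors $a,r$, and new delimiters $l_x=b$ and $r_x=r$. The first two conjuncts hold exactly for the extensions by a $j$-numeral followed by $r$. These extensions preserve the stored values and store an arbitrary value for $x$. There are no atoms of level $0$, so the base case is complete. We now assume the lemma up to level $k$ and prove it for $k+1$.

\paragraph{Tails and numerals}
For distinct $c,e\notin\Delta_{k+1}$, let $\Tail^k_{c,e}$ be the conjunction of the following conditions on a $(c,e)$-word. Each of them is a Boolean combination of a bounded number of formulas $\only(\cdot)$ and $\Sub_{\cdot,\cdot}(\cdot)$.
\begin{enumerate}
\item $\only(\Delta_{k+1})$ holds, and $\Sub_{c,s}\only(\emptyset)$ holds for some $s\in Z_k$.
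\item $\neg\Sub_{s,s'}\only(\Delta_k)$ holds for all $s,s'\in Z_k$ such that the residue of $s'$ is not that of $s$ plus one.
\item For distinct $s\in Z_k$ and $s'\in Z_k\cup\{e\}$, every $(s,s')$-factor that satisfies $\only(\Delta_k)$ also satisfies $\Num^k_{s,s'}$. If $s'=e$, it moreover satisfies $\tr{x=N_k-1}$, where $x$ is delimited by $s,s'$.
\item For pairwise distinct $s,s'\in Z_k$ and $s''\in Z_k\cup\{e\}$, every $(s,s'')$-factor that satisfies $\only(\Delta_k\cup\{s'\})\wedge\neg\only(\Delta_k)$ also satisfies $\tr{x'=x+1}$, where $x$ is delimited by $s,s'$ and $x'$ by $s',s''$.
\end{enumerate}
The variables have level $k$, and each frame consists of $\Delta_k$ and the delimiters shown. Conditions 1--3 say that the interior is a non-empty sequence of $k$-numerals, each preceded by a $k$-separator, with increasing residues and with last value $N_k-1$. Any three consecutive $k$-separators are then distinct. So the factors in condition~4 are exactly those that consist of two consecutive numerals with their delimiters. Hence $\Tail^k_{c,e}$ holds iff the interior is a $k$-tail. We obtain $\Num^{k+1}_{c,e}$ by adding that some factor as in condition~3 satisfies $\only(\Delta_k)\wedge\tr{x=0}$.

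\paragraph{Atoms}
Atoms of level at most $k$ are covered by the inductive hypothesis, since a $(k+1)$-frame is also a $k$-frame for their variables. Consider $y\in x$, with $x$ of level $k+1$. We rewrite it as $\exists y'\,(y'=y\wedge y'\in x)$. The equality has level $k$, and the translation of the quantifier stores $y'$ at the right end of the word. So we may assume that, in the word $w$ at hand, $l_y$ does not precede $r_x$.

The idea is to cut $w$ inside the numeral of $x$, and to extend the remaining suffix to the left so that it begins with a tail from $y$. The first bit of this tail can be chosen freely, unless the cut was made exactly at the separator that holds bit $y$ of $x$.

Choose distinct markers $f,g\notin\Sigma$. For $\beta\in\{0,1\}$, we construct a formula $\chi_\beta$ that holds at an $(f,b)$-word iff, for some $i<N_k$:
\begin{itemize}
\item the word is over $\Sigma\cup\{f,g\}$, and each of $g,r_x,l_y,r_y$ occurs exactly once;
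\item it begins with $f\,u\,g\,t\,r_x$, where $u$ is a $k$-numeral of value $i$, and $t$ is a $k$-tail from $i$ whose first separator has bit $\beta$;
\item $l_y$ and $r_y$ enclose a $k$-numeral of value $i$.
\end{itemize}
The format of the word is checked by $\only(\Sigma\cup\{g\})$, by $\once$ applied to the four letters, and by
\[
 \Sub_{f,g}\Num^k_{f,g}\ \wedge\ \Sub_{g,r_x}\Tail^k_{g,r_x}\ \wedge\ \Sub_{l_y,r_y}\Num^k_{l_y,r_y}.
\]
Let $z$ be a variable of level $k$ delimited by $f,g$. We add $\tr{z=y}$, translated in the $k$-frame with alphabet $\Sigma\cup\{f,g\}$ and anchors $f,b$. We also add
\[
 \bigvee\nolimits_{s,s'}\Sub_{f,s'}\big(\only(\Delta_k\cup\{g,s\})\wedge\neg\only(\Delta_k\cup\{g\})\wedge\tr{z=z'}\big),
\]
where $s$ ranges over the $k$-separators with bit $\beta$, $s'$ ranges over $(Z_k\cup\{r_x\})\setminus\{s\}$, and $z'$ is delimited by $s,s'$. The two $\only$ tests force $s,s'$ to be the delimiters of the first numeral of $t$. This completes the construction of $\chi_\beta$, and we let
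\[
 \tr{y\in x}=\Sel_f(\chi_1,\chi_0).
\]

To prove this correct, let $t_y$ be the tail from $y$ at the end of the numeral of $x$, and let $v_y$ be the suffix of $w$ that starts where $t_y$ does. The bit of its first letter is bit $y$ of $x$. We need one observation. Suppose that a word satisfies $\chi_\beta$ and has a suffix in common with $w$ that contains $r_x$. This suffix also contains $l_y$ and $r_y$, so $i=y$. Hence $t$ and $t_y$ have the same length, and they both end just before $r_x$.

Assume that bit $y$ of $x$ is $1$. Then $f\,u\,g\,v_y$ satisfies $\chi_1$, for any $k$-numeral $u$ of value $y$. If a word with suffix $v_y$ satisfied $\chi_0$, the observation would give $t=t_y$, which is impossible as their first bits differ. So $v_y$ witnesses $\Sel_f(\chi_1,\chi_0)$.

Conversely, let $v$ be a suffix of $w$ that witnesses $\Sel_f(\chi_1,\chi_0)$, and let $w'$ be a word with suffix $v$ that satisfies $\chi_1$. Since $g$ does not occur in $w$, the suffix $v$ starts in $w'$ at the first separator of $t$ or later. If it started later, flipping the bit of that separator would give a word with suffix $v$ that satisfies $\chi_0$. So $v$ begins with $t\,r_x$. By the observation $t=t_y$, and hence bit $y$ of $x$ is $1$.

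\paragraph{Size}
Let $\kappa_k$ bound the number of operators in the formulas $\Num^j$, for $j\le k$, and in the translations of atoms of level at most $k$. The translation of a formula $\theta$ of level $k$ then has $O(|\theta|\kappa_k)$ operators. Each formula constructed for level $k+1$ contains a bounded number of formulas $\Num^k$ and of translations of formulas of level $k$ and length $O(k+1)$. Thus $\kappa_{k+1}=O((k+1)\kappa_k)$, and $\kappa_k=2^{O(k^2)}$. Each operator introduces at most two markers, so the whole construction is elementary.
\end{proof}

Given a numerical sentence $\theta$ of level $k$, apply Lemma~\ref{lem:counters} to the frame with two markers $a,b$ as anchors and alphabet $\Delta_k\cup\{a,b\}$. Then $\theta$ is true iff $ab$ satisfies $\tr\theta$. Together with Lemma~\ref{lem:simulation}, this proves item~1 of Theorem~\ref{thm:state}.

\subsection{Fragments that shrink intervals on one side}\label{subsec:aexp}

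It remains to prove that the fragment $\mathsf{AB\Eb}$ is \aexp-hard. We reduce from the truth of sentences
\[
 \mathsf Q_1f_1\cdots\mathsf Q_rf_r\ \forall z_1\cdots\forall z_m\ \theta .
\]
Here each $\mathsf Q_j$ is $\exists$ or $\forall$, the variable $f_j$ ranges over Boolean functions of some arity $k_j$, and the $z_i$ are Boolean variables. The matrix $\theta$ is a Boolean combination of the $z_i$ and of terms $f_j(u_1,\dots,u_{k_j})$ whose arguments are among the $z_i$. This problem is \aexp-hard \cite{HKLV16}. We look up function values by a sequence of ``next occurrence'' instructions, known as a ranker in the study of two-variable logic \cite{WI09}.

The Kripke structure has states $\#_0,\dots,\#_{r+1}$, of which $\#_0$ is initial. For each $1\le j\le r$ it has a \emph{block} of states $(j,i,\beta)$, with $1\le i\le k_j+1$ and $\beta\in\{0,1\}$. There are edges from $\#_j$ to all states of block $j$, and from these to all states of block $j$ and to $\#_{j-1}$. There are also states $z_i^0,z_i^1$, with the edges of all the paths $\#_{r+1}\to z_1^{\beta_1}\to\dots\to z_m^{\beta_m}\to\#_r$.

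A word over block $j$ defines a function of arity $k=k_j$ as follows. On input $\beta_1,\dots,\beta_k$, find the first occurrence of $(j,1,\beta_1)$, then the next occurrence of $(j,2,\beta_2)$, and so on up to $(j,k,\beta_k)$. Then find the next state of the form $(j,k+1,\beta)$ and return $\beta$. If a search fails, return $0$. Every function is defined by some word: list the edges and leaves of its complete decision tree in depth-first order.

We translate $\exists f_j\,(\cdots)$ by $\dia\Eb(\fst(\has(\#_j))\wedge\cdots)$, and universal quantifiers dually. The variables $z_i$ are quantified all at once in the same way, using $\#_{r+1}$. Starting from the trace $\#_0$, the matrix is thus evaluated at the traces
\[
 \#_{r+1}\ z_1^{\beta_1}\cdots z_m^{\beta_m}\ \#_r\ w_r\ \#_{r-1}\ \cdots\ \#_1\ w_1\ \#_0,
\]
where $w_j$ is a non-empty word over block $j$, chosen by the $j$-th quantifier. We translate $z_i$ by $\has(z_i^1)$. The formula $\at(s)=\dia A(\pi\wedge\has(s))$ says that the last state is $s$. For a term $f_j(u_1,\dots,u_k)$, let $\gamma_0=\top$ and
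\[
 \gamma_i=\dia B\Big(\gamma_{i-1}\wedge\bigvee\nolimits_{\beta}\big(\has(u_i^\beta)\wedge\at(j,i,\beta)\big)\Big).
\]
Every prefix that ends in $w_j$ contains the chosen values of the Boolean variables. So, by induction, $\gamma_i$ holds at a prefix iff the first $i$ searches succeed strictly before its last position. The term therefore has value $1$ iff the trace satisfies
\[
 \dia B\big(\gamma_k\wedge\at(j,k+1,1)\wedge\neg\dia B(\gamma_k\wedge\at(j,k+1,0))\big).
\]
The resulting formula $\psi$ has polynomial length, and the sentence is true iff $\pi\to\psi$ holds at all initial traces. Reversing the edges and taking the mirror image gives the same lower bound for $\mathsf{\Ab E\Bb}$. This completes the proof of Theorem~\ref{thm:state}. \qed

\section{Conclusions}\label{sec:conclusions}

Under homogeneity, the \expspace{} bound known for $\BE$ holds for the whole of $\HS$ as long as the past is linear. It holds for satisfiability over finite, discrete, and dense time, and for model checking over paths and computation trees. When the past branches too, the logic is \tower-complete, and a fragment is elementary precisely when it lacks one of the four ways of moving an endpoint.

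Some finer questions remain. Theorem~\ref{thm:state} gives the exact complexity of the maximal elementary fragments, but not of all the smaller ones. We have not tried to optimize the exponent $n^3$ in Theorem~\ref{thm:translation}. Finally, that translation uses fresh letters, and it would be interesting to know whether an equivalent temporal formula of exponential size always exists.

\end{document}
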